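\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\I}{{\mathrm{i}}}
\newcommand{\bDelta}{{\boldsymbol{\Delta}}}
\newcommand{\beps}{{\boldsymbol{\epsilon}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\cA}{{\mathcal{A}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Uniqueness of the hopfish structure]{Uniqueness of the hopfish structure\\ on irrational rotation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


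\begin{abstract}
We determine all coassociative and counital bimodule coproducts on an irrational rotation algebra $A$ of finite Fourier series. Up to an automorphism of $A$, the only one is the weak hopfish structure which Blohmann, Tang, and Weinstein derived from the group $S^1/\bbZ$. No finiteness, flatness, symmetry, or coherence is assumed, and the statement fails for every rational rotation. As a consequence, the category of $A$-modules has a unique $\bbC$-linear biclosed monoidal structure up to equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the algebra generated by two invertible elements with $UV=qVU$, where $q$ is not a root of unity. For $|q|=1$ it is the irrational rotation algebra of finite Fourier series. There are two known sources of coproducts on $A$.

\begin{enumerate}
\item As a crossed product, $A$ represents the group $S^1/\bbZ$. Blohmann, Tang, and Weinstein \cite{btw} turned the group law into an $(A\otimes A,A)$-bimodule $\bDelta$ and the identity element into a module $\beps$. They proved that these make $A$ a hopfish algebra in the sense of \cite{twz}, provided that the antipode axiom is weakened.

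\item Every automorphism of $A$ carries this structure to another one. Since each matrix in $SL_2(\bbZ)$ lifts to an automorphism, there are many such copies.
\end{enumerate}
The first construction starts from a particular presentation of $A$ and a particular group law, and one might expect other choices to give other coproducts. Our main result, Theorem~\ref{th:main}, says that there are no others:
\begin{quote}
\emph{Every coassociative and counital bimodule coproduct on $A$ is obtained from the one in \cite{btw} by an automorphism of $A$.}
\end{quote}
In this sense the algebra alone determines the group law on $S^1/\bbZ$. We do not assume that the coproduct is finitely generated, flat, or cocommutative, that it has any kind of antipode, or that its associativity isomorphism satisfies the pentagon identity.

In Section~\ref{sec:standard} we describe the known structures, sort them into isomorphism classes, and show that the hypothesis on $q$ is sharp. The classification is proved in Section~\ref{sec:axioms}. We first identify the counit by an obstruction argument. The elements of the coproduct then act as bilinear maps on the counit. Coassociativity imposes linear recurrences on these maps, and the slopes of the recurrences allow us to calculate them all. A last use of coassociativity shows that the coproduct acts faithfully.

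In Section~\ref{sec:antipode} we conclude that every coproduct on $A$ has a weak hopfish antipode and that none has a strict one. It was suggested in \cite{btw} that a passage to $C^*$-algebras might remove this weakness. We show that, if bimodules are replaced by $C^*$-correspondences, even the counit axiom cannot be satisfied. Section~\ref{sec:tensor} draws the consequences for tensor products of modules and corrects a formula of \cite{btw}.

Closed monoidal structures on module categories were described in terms of bimodules by Hai \cite{hai} and Hovey \cite{hovey}, and the functor from modules to bimodules with which our proof begins appears in their work. Hovey posed the classification problem in the symmetric case, proved that the unit is finitely generated, and solved the problem for several rings, among them division rings and principal ideal domains containing no field. For the algebra $A$, the invertible bimodules were determined by Berest, Ramadoss, and Tang \cite{brt}. The tensor product of \cite{btw} is the usual one for $q$-difference modules, for which we refer to van der Put and Reversat \cite{pr} and to the recent study of quantum elliptic curves by Larsen and Lunts \cite{ll}. In these two papers the tensor product is given from the start, and we know of no earlier result on its uniqueness.

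\section{Construction of the standard structures}
\label{sec:standard}

\subsection{The algebra and its frames}

For $q\in\bbC^\times$ let
\[
 A=\bbC\langle U^{\pm1},V^{\pm1}\rangle/(UV-qVU)\,.
\]
In the notation of \cite{btw}, $q=\exp(\I\lambda)$, $U=a_{10}$, and $V=a_{01}$. Modules are right modules unless we say otherwise, all structures are $\bbC$-linear, and $\otimes$ means $\otimes_\bbC$.

Except in Section~\ref{sec:roots}, we assume that $q$ is not a root of unity. Then $A$ is a simple Noetherian domain of global dimension one, see \cite[Lemma~2.1]{ll} and \cite{mr}. We write $K$ for its division ring of fractions. Since $A$ has countable dimension, the endomorphisms of a simple module are scalars.

The units of $A$ are the \textbf{monomials} $cU^mV^n$ with $c\in\bbC^\times$. A monomial is \textbf{primitive} if $\gcd(m,n)=1$. A \textbf{frame} is the image $(u,v)$ of $(U,V)$ under an automorphism of $A$. Frames are thus the pairs of monomials whose exponents form a matrix in $SL_2(\bbZ)$. Every primitive monomial is the first member of some frame and the second member of another.

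\subsection{The coproduct and the counit}

An $(A\otimes A,A)$-bimodule $\bDelta$ defines a product of modules,
\[
 M\odot N:=(M\otimes N)\otimes_{A\otimes A}\bDelta\,,
\]
which preserves colimits in each variable. Left actions on $M$ and $N$ induce left actions on $M\odot N$. In particular $A\odot A=\bDelta$.

\begin{Definition}[\cite{twz}]
A \textbf{sesquiunital sesquialgebra structure} on $A$, or \textbf{structure} for short, consists of an $(A\otimes A,A)$-bimodule $\bDelta$ and a module $\beps$ such that:
\begin{enumerate}
\item[\rm(H1)] $\bDelta\odot A\cong A\odot\bDelta$ as $(A\otimes A\otimes A,A)$-bimodules;
\item[\rm(H2)] $\beps\odot A\cong A\cong A\odot\beps$ as $(A,A)$-bimodules.
\end{enumerate}
Two structures are isomorphic if their coproducts $\bDelta$ are isomorphic and their counits $\beps$ are isomorphic.
\end{Definition}

For a frame $(u,v)$, let $M\otimes_{u,v}N$ be the space $M\otimes_{\bbC[v^{\pm1}]}N$ with the action
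\[
 (x\otimes y)u=xu\otimes yu\,,\qquad (x\otimes y)v=xv\otimes y=x\otimes yv\,.
\]
This product is associative and commutative. Its unit is
\[
 \beps_u:=A/(u-1)A\,.
\]
The classes of the powers of $v$ form a basis of $\beps_u$. They are eigenvectors of $u$ with distinct eigenvalues, so $\beps_u$ is simple. With $\bDelta_{u,v}:=A\otimes_{u,v}A$ we obtain a structure $(\bDelta_{u,v},\beps_u)$ whose product is $\otimes_{u,v}$. We call such structures \textbf{standard}.

The structure of \cite{btw} is $(\bDelta_{U,V},\beps_U)$. The identification sends $1\otimes1$ to the element called $d_{000}$ there, and the basis vector $U^{n_1}V^{-l}\otimes U^{n_2}$ to a nonzero multiple of $d_{n_1n_2l}$. Transport by an automorphism $\varphi$ takes the structure of the frame $(u,v)$ to that of $(\varphi(u),\varphi(v))$.

\begin{Theorem}
\label{th:main}
If $q$ is not a root of unity, then every sesquiunital sesquialgebra structure on $A$ is isomorphic to $(\bDelta_{u,v},\beps_u)$ for some frame $(u,v)$.
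\end{Theorem}

\subsection{Isomorphism classes of the structures}

Together with Theorem~\ref{th:main}, the next proposition shows that the isomorphism classes form one family, parametrized by $\bbC^\times/q^\bbZ$, for each element of $PSL_2(\bbZ)$.

\begin{Proposition}
\label{th:iso}
Two frames $(u,v)$ and $(u',v')$ give isomorphic structures if and only if $(u',v')=(q^ku^{s},cv^{s})$ for some $k\in\bbZ$, $c\in\bbC^\times$, and $s=\pm1$.
\end{Proposition}

\begin{proof}
Rescaling $v$, or inverting both $u$ and $v$, does not change the structure. The passage from $(u,v)$ to $(q^ku,v)$ is an inner automorphism, so it does not change the isomorphism class.

Conversely, suppose that the structures are isomorphic. Then $u'$ has a nonzero fixed vector in $\beps_u$. A monomial $cu^mv^n$ with $n\neq0$ has no eigenvector there, so $u'=q^ku^{\pm1}$. By the first part we may assume that $u'=u$ and $v'=vu^l$. The element $v'\otimes v'^{-1}$ fixes $1\otimes 1\in\bDelta_{u,v'}$. On
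$\bDelta_{u,v}=\bigoplus_{m,n}u^m\bbC[v^{\pm1}]\otimes u^n$
it shifts $(m,n)$ by $(l,-l)$. Hence $l=0$.
\end{proof}

\subsection{Roots of unity}
\label{sec:roots}

Frames, as images of $(U,V)$ under automorphisms, and standard structures make sense for every $q$.

\begin{Proposition}
If $q$ is a root of unity, then $A$ has a structure whose product is not commutative, and which is therefore not standard.
\end{Proposition}

\begin{proof}
Let $q^k=1$ with $k\geq1$. Then $U^k$ and $V^k$ are central, and $V':=VU^k$ commutes with $V$. Regard each module as a $\bbC[t^{\pm1}]$-bimodule on which $t$ acts from the left by $V$ and from the right by $V'$. Let $M\odot N$ be the tensor product of these bimodules, with $U$ acting diagonally and $V$ acting on $M$. This is an $A$-module, and
\[
 (x\otimes y)V'=xV'\otimes yU^k=x\otimes yV'\,.
\]
So its bimodule structure is that of the tensor product, and $\odot$ is associative. Since $V'=V$ on $\beps_U$, this module is a unit. Hence $(A\odot A,\beps_U)$ is a structure.

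Let $M=A/(U^k-2,V^k-1)$ and $N=A/(U^k-1,V^k-1)$. Then $M\odot N=0$, because $V'^k=2^k$ on $M$ and $V^k=1$ on $N$. But $N\odot M$ is a tensor product of two nonzero free modules over $\bbC[t]/(t^k-1)$, so it is nonzero.
\end{proof}

\section{Consequences of the axioms}
\label{sec:axioms}

In this section we fix an arbitrary structure $(\bDelta,\beps)$ and prove Theorem~\ref{th:main}.

\subsection{The counit}

Let $\Phi(M):=M\odot A$. This is a right exact functor from modules to $(A,A)$-bimodules. By (H2) we have $\Phi(\beps)\cong A$ and a natural isomorphism
\begin{equation}
\label{eq:retract}
 \beps\otimes_A\Phi(M)=M\odot\beps\cong M\,.
\end{equation}

\begin{Lemma}
\label{th:simple}
The module $\beps$ is simple, and $\Phi$ is exact on the modules of finite length whose composition factors are all isomorphic to $\beps$.
\end{Lemma}

\begin{proof}
Clearly $\beps\neq0$. Let $f:\beps\to M$ be nonzero. By Eq.~\eqref{eq:retract}, $\Phi(f)$ is nonzero, hence injective, since $A$ is a simple bimodule. If $f$ is also surjective, then $\Phi(f)$ is bijective, and so is $f$ by Eq.~\eqref{eq:retract}. Thus $\beps$ is simple.

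The injectivity of $\Phi(f)$ shows, by induction, that $\Phi$ preserves the length of the modules in question. A right exact functor which preserves length is exact.
\end{proof}

Define derivations of $A$ by $\delta_1(U^mV^n)=mU^mV^n$ and $\delta_2(U^mV^n)=nU^mV^n$, and call their linear combinations \textbf{diagonal}. We recall why every derivation is the sum of a diagonal and an inner one. It is enough to consider a derivation which is homogeneous for the $\bbZ^2$-grading, say $U\mapsto\alpha wU$, $V\mapsto\beta wV$ with a monomial $w$. If $w$ is a scalar, it is diagonal. Otherwise $Uw=\mu wU$ and $Vw=\nu wV$ with $(\mu,\nu)\neq(1,1)$, and the relation of $A$ gives $\alpha(1-\nu)=\beta(1-\mu)$. The solutions form a line, which is spanned by the commutator with $w$.

For a derivation $\delta$ and a module $M$, let $M[\delta]$ be $M\oplus M$ with the action
\[
 (x,x')a=(xa,\;x'a+x\delta(a))\,.
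\]
It is an extension of $M$ by $M$, whose class depends linearly on $\delta$.

\begin{Lemma}
\label{th:connection}
Let $M$ be a simple module which is not isomorphic to $\beps_u$ for any frame $(u,v)$. Then $M[\delta]$ does not split for any nonzero diagonal $\delta$.
\end{Lemma}

\begin{proof}
No primitive monomial has an eigenvector in $M$, since such a vector would give a nonzero map from some $\beps_u$ to $M$. So, for every frame $(u,v)$, $M$ is torsion-free over $\bbC[v^{\pm1}]$. A generator of $M$ is annihilated by a nonzero element of $A$. Hence $M_v:=M\otimes_{\bbC[v^{\pm1}]}\bbC(v)$ has finite dimension $r\geq1$ over $\bbC(v)$.

A splitting of $M[\delta]$ is a linear map $D:M\to M$ with $D(xa)=(Dx)a+x\delta(a)$. Suppose that there is one, and write $\delta(u)=\alpha u$, $\delta(v)=\beta v$. Both $u$ and $D$ extend to $M_v$. They act on its top exterior power, $u$ diagonally and $D$ by the Leibniz rule, and there $D(\omega u)=(D\omega)u+r\alpha\,\omega u$. For a basis vector $\omega$ write $\omega u=\omega g(v)$ and $D\omega=\omega h(v)$, where $g\neq0$. The relation becomes
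\[
 h(v)-h(q^{-1}v)+\beta\,\frac{vg'(v)}{g(v)}=r\alpha\,.
\]
Taking constant terms of the Laurent expansions at $v=0$, we get $k\beta=r\alpha$, where $k$ is the order of $g$ at $0$.

Thus $\delta$ annihilates $u^rv^{-k}$, and hence some primitive monomial. Now repeat the calculation in a frame whose second member is this monomial. Then $\beta=0$, so $\alpha=0$, and $\delta=0$.
\end{proof}

\begin{Proposition}
\label{th:counit}
There is a frame $(u,v)$ with $\beps\cong\beps_u$.
\end{Proposition}

\begin{proof}
Assume the contrary. Since $\Ext^2_A(\beps,\beps)=0$, the map $\Ext^1_A(\beps,\beps[\delta_2])\to\Ext^1_A(\beps,\beps)$ is onto. So there are modules $N\supset N_2\supset N_3$ whose three successive quotients are $\beps$, such that the extensions $N/N_3$ and $N_2$ are $\beps[\delta_1]$ and $\beps[\delta_2]$.

By Lemma~\ref{th:simple}, $\Phi(N)$ has a filtration with three quotients $\Phi(\beps)\cong A$. Lifting their unit elements, we get a basis $b_1,b_2,b_3$ of $\Phi(N)$ as a left module, in which
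\[
 b_1a=ab_1+\delta_1'(a)b_2+\eta(a)b_3\,,\qquad
 b_2a=ab_2+\delta_2'(a)b_3\,,\qquad b_3a=ab_3\,.
\]
Here $\delta_1'$ and $\delta_2'$ are derivations, and
\begin{equation}
\label{eq:eta}
 \eta(aa')=a\eta(a')+\eta(a)a'+\delta_1'(a)\delta_2'(a')\,.
\end{equation}
Changing the lifts changes the $\delta_i'$ by arbitrary inner derivations, so we may take them to be diagonal.

The isomorphism \eqref{eq:retract} for $N$ respects the filtrations and, by naturality, is the same scalar on all three quotients. Hence $\beps[\delta_i']$ and $\beps[\delta_i]$ have the same class, and $\delta_i'=\delta_i$ by Lemma~\ref{th:connection}. Applying $\eta$ to $UV=qVU$ and using Eq.~\eqref{eq:eta}, we find
\[
 U\eta(V)+\eta(U)V+UV=qV\eta(U)+q\eta(V)U\,.
\]
Let $\alpha$ be the coefficient of $U$ in $\eta(U)$ and $\beta$ that of $V$ in $\eta(V)$. The coefficients of $UV$ give $\alpha+\beta+1=\alpha+\beta$, a contradiction.
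\end{proof}

\subsection{Bilinear maps on the counit}

After transport by an automorphism, we may assume that $\beps$ is $E:=\beps_U$. Put $z:=V^{-1}$, and let $e_n\in E$ be the class of $z^n$. Every $a\in A$ is a finite sum $\sum_sp_s(U)z^s$ with Laurent polynomials $p_s$, and
\[
 e_na=\sum_sp_s(q^n)\,e_{n+s}\,.
\]
In particular $E$ is faithful.

By (H2), we may identify $E\odot E$ with $E$ using either factor as the unit. The two identifications differ by a scalar, and we rescale one so that they agree. Each $d\in\bDelta$ then defines a bilinear map $E\times E\to E$, $(x,y)\mapsto x\otimes y\otimes d$. Let $P$ be the space of these maps. It is a nonzero quotient of the bimodule $\bDelta$, with the actions
\[
 \bigl((a\otimes a')\,c\,a''\bigr)(x,y)=c(xa,ya')\,a''\,.
\]

\begin{Lemma}
\label{th:P}
The space $P$ has the following properties.
\begin{enumerate}
\item[\rm(P1)] For each $c\in P$ there are unique linear maps $L_c,R_c:E\to A$ with
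\[
 c(x,y)=y\,L_c(x)=x\,R_c(y)\,.
\]
\item[\rm(P2)] The trilinear maps $b(c(x,y),w)$, for $b,c\in P$, have the same linear span as the maps $b(x,c(y,w))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $c$ comes from $d$, let $L_c(x)$ be the image of $x\otimes1\otimes d$ under $E\odot A\cong A$, and define $R_c$ in the same way. Uniqueness holds because $E$ is faithful.

The bimodules in (H1) are spanned by the elements $d\otimes1\otimes d'$ and $1\otimes d\otimes d'$ respectively. After tensoring with $E\otimes E\otimes E$, both bimodules become $E$, and these elements give the two kinds of trilinear maps. The isomorphism in (H1) becomes an automorphism of $E$, which is a nonzero scalar. This proves (P2).
\end{proof}

Until Section~\ref{sec:coproduct} we use only that $P$ is a nonzero bimodule of bilinear maps satisfying (P1) and (P2).

\subsection{A degree estimate}

For $a=\sum p_s(U)z^s$ let $\deg a$ be the largest $s$ with $p_s\neq0$. For $x\in E$ let $\deg x$ be the largest $n$ for which $e_n$ occurs in $x$. We put $\deg0=-\infty$. Then $\deg(xa)\leq\deg x+\deg a$, and for fixed $a$,
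\begin{equation}
\label{eq:deg}
 \deg(e_na)=n+\deg a\qquad\text{for all large }n\,.
\end{equation}

Let $t$ be a central indeterminate, and let $F\supset K$ be the division ring of fractions of the Noetherian domain $A[t]$. The degree in $z$ is additive on products in $A[t]$. It therefore extends to $F$, with $\deg(ff')=\deg f+\deg f'$ and $\deg(f+f')\leq\max(\deg f,\deg f')$.

Let $\mathcal G$ be the ring of germs, as $n\to+\infty$, of sequences in $K$. The substitution $t=q^n$ sends the nonzero elements of $A[t]$ to units of $\mathcal G$, so it extends to an embedding $f\mapsto(f(q^n))_n$ of $F$ into $\mathcal G$. For each $f\in F$ we have $\deg f(q^n)=\deg f$ for all large $n$.

The next lemma adapts the classical argument with Newton polygons of difference operators (cf.\ \cite[Section~1.3]{pr}) to these coefficients.

\begin{Lemma}
\label{th:slope}
Let $(\rho_n)_{n\geq0}$ be a sequence in $K$. Suppose that for each $\sigma>1$ it satisfies, for all large $n$, a recurrence $\sum_{s=0}^m\rho_{n+s}f_s(q^n)=0$ with
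\[
 f_s\in F\,,\qquad f_m\neq0\,,\qquad \deg f_s\leq\deg f_m+\sigma(m-s)\,.
\]
Then $\deg\rho_n-n$ is bounded above.
\end{Lemma}

\begin{proof}
Let $F[\Sigma]$ be the skew polynomial ring with $f(t)\Sigma=\Sigma f(qt)$. It acts on $\mathcal G$ from the right, $F$ by multiplication and $\Sigma$ by the shift. For $Q=\sum_{s=0}^m\Sigma^sf_s$ with $f_m\neq0$, put
\[
 \nu_\sigma(Q):=\max_s\,(\deg f_s+\sigma s)-(\deg f_m+\sigma m)\geq0\,.
\]
Both terms of this difference are additive on products. For the first this is Gauss's lemma: take in each factor the largest $s$ at which the maximum is attained; the product of these two terms cannot be cancelled. So $\nu_\sigma(QQ')=\nu_\sigma(Q)+\nu_\sigma(Q')$.

The annihilator of the germ of $\rho$ is a nonzero right ideal. By division with remainder it equals $Q_0F[\Sigma]$ for some $Q_0=\Sigma^r+\sum_{s<r}\Sigma^sg_s$. For each $\sigma>1$ it contains a nonzero $Q$ with $\nu_\sigma(Q)=0$, so $\nu_\sigma(Q_0)=0$. Letting $\sigma$ tend to $1$ gives $\deg g_s\leq r-s$. The recurrence $\rho Q_0=0$ now yields
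\[
 \deg\rho_{n+r}-(n+r)\leq\max_{0\leq s<r}\bigl(\deg\rho_{n+s}-(n+s)\bigr)
\]
for all large $n$, and the claim follows by induction.
\end{proof}

For each $c\in P$, property (P2) provides finitely many $b_k,c_k\in P$ with
\begin{equation}
\label{eq:assoc}
 c(x,c(y,w))=\sum_kb_k(c_k(x,y),w)=\sum_kc_k(x,y)\,R_{b_k}(w)\,.
\end{equation}

\begin{Lemma}
\label{th:growth}
For each $c\in P$, the sequence $\deg R_c(e_n)-n$, $n\geq0$, is bounded above.
\end{Lemma}

\begin{proof}
We may assume $c\neq0$. Choose $x$ with $L_c(x)\neq0$. From $xR_c(e_n)=e_nL_c(x)$ and Eq.~\eqref{eq:deg} we see that $W:=R_c(E)$ contains elements of arbitrarily large degree.

For $a\in A$ put $c^a:=(1\otimes a)c$, so that
\[
 L_{c^a}(x)=aL_c(x)\,,\qquad R_{c^a}(y)=R_c(ya)\,.
\]
For $a=R_c(w)$, Eq.~\eqref{eq:assoc} reads $c^a=\sum_kc_kR_{b_k}(w)$. Hence the $c^a$ with $a\in W$ span a finite-dimensional subspace of the right $K$-vector space $P\otimes_AK$. Choose a basis $c^{a_1},\dots,c^{a_r}$ of it, and write
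\begin{equation}
\label{eq:expand}
 c^a=\sum_{k=1}^rc^{a_k}\,\gamma_k(a)\,,\qquad a\in W\,,\quad\gamma_k(a)\in K\,.
\end{equation}

The maps $L,R:P\to\Hom_\bbC(E,A)$ are injective and right $A$-linear. They extend to injective $K$-linear maps $P\otimes_AK\to\Hom_\bbC(E,K)$. In particular the functions $x\mapsto a_kL_c(x)$ are right linearly independent over $K$, so there are $x_1,\dots,x_r\in E$ for which the matrix $(a_kL_c(x_l))_{l,k}$ is invertible. Applying $L$ to Eq.~\eqref{eq:expand} gives
\[
 aL_c(x_l)=\sum_ka_kL_c(x_l)\,\gamma_k(a)\,,\qquad l=1,\dots,r\,.
\]
Solving this system, we obtain a constant $C\geq0$ such that
\[
 \deg\gamma_k(a)\leq\deg a+C\qquad\text{for all }a\in W\,.
\]
We enlarge $C$ so that also $\deg a_k\leq C$ for all $k$.

Now let $a=\sum p_s(U)z^s\in W$ have degree $m>C$, write $a_k=\sum p_{k,s}(U)z^s$, and put $\rho_n:=R_c(e_n)$. Applying $R$ to Eq.~\eqref{eq:expand} and evaluating at $e_n$, we get
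\[
 \sum_{s\leq m}\rho_{n+s}f_s(q^n)=0\,,\qquad f_s(t):=p_s(t)-\sum_kp_{k,s}(t)\gamma_k(a)\,.
\]
Here $\deg f_m=0$, $\deg f_s\leq0$ for $C<s<m$, and $\deg f_s\leq m+C$ for $s\leq C$. After a shift of the indices, this is a recurrence as in Lemma~\ref{th:slope} for every $\sigma\geq(m+C)/(m-C)$. Since $m$ can be arbitrarily large, that lemma applies.
\end{proof}

\begin{Proposition}
\label{th:band}
For each $c\in P$ there is a constant $C$ such that, for all $i,j\in\bbZ$,
\[
 c(e_i,e_j)\in\Span\{e_{i+j+s}\mid |s|\leq C\}\,.
\]
\end{Proposition}

\begin{proof}
Assume $c\neq0$ and fix $y$ with $L_c(y)\neq0$. For $x=e_i$ and $w=e_n$, Eq.~\eqref{eq:assoc} becomes
\[
 e_n\,L_c(y)L_c(e_i)=\sum_ke_i\,R_{c_k}(y)R_{b_k}(e_n)\,.
\]
By Lemma~\ref{th:growth}, the right hand side has degree at most $i+n+C'$ for all $i\in\bbZ$ and $n\geq0$, with $C'$ independent of both. For fixed $i$ and large $n$, the left hand side has degree $n+\deg L_c(y)+\deg L_c(e_i)$. So $\deg L_c(e_i)\leq i+C'-\deg L_c(y)$ for all $i$, which bounds $s$ from above.

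The reflection $e_n\mapsto e_{-n}$ conjugates the action of $A$ by the automorphism $U\mapsto U^{-1}$, $z\mapsto z^{-1}$. It therefore carries $P$ to another bimodule satisfying (P1) and (P2). The upper bound for that bimodule is the lower bound for $P$.
\end{proof}

\subsection{Calculation of the bilinear maps}

Let $P_0$ consist of the $c\in P$ of the form $c(e_i,e_j)=c[i,j]\,e_{i+j}$ with $c[i,j]\in\bbC$. The operator $c\mapsto(U^{-1}\otimes U^{-1})cU$ multiplies the coefficient of $e_{i+j+s}$ in $c(e_i,e_j)$ by $q^s$. Hence Proposition~\ref{th:band} implies
\begin{equation}
\label{eq:graded}
 P=\bigoplus_{s\in\bbZ}P_0z^s\,.
\end{equation}
We view $P_0$ as a nonzero space of functions on $\bbZ^2$. It is stable under translations and under multiplication by $q^{\pm i}$ and $q^{\pm j}$. By (P1), for $c\in P_0$ there are Laurent polynomials $r^c_j(X)$ and $l^c_i(Y)$ with
\[
 c[i,j]=r^c_j(q^i)=l^c_i(q^j)\,.
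\]

If $c\neq0$, then some $l^c_i$ is nonzero, so $r^c_j=0$ for only finitely many $j$. Put $b[i,j]:=c[i,j]+\mu\,c[i,j+N]$, where $N$ is large and $\mu\in\bbC$ avoids a suitable countable set. Then $b\in P_0$ and $r^b_j\neq0$ for all $j$. We fix this $b$.

\begin{Lemma}
\label{th:kappa}
There is a $\kappa\in\bbR$ such that, for each $c\in P_0$, the exponents occurring in $r^c_j$ lie within a distance of $\kappa j$ that is bounded independently of $j$.
\end{Lemma}

\begin{proof}
By (P2), $b(c(x,y),w)$ is a finite sum $\sum_kb_k(x,c_k(y,w))$. We may take $b_k,c_k\in P_0$. Indeed, decompose them by Eq.~\eqref{eq:graded}, keep the terms of total degree zero, and move the power of $z$ from the value of $c_k$ to the second argument of $b_k$. Evaluating at $(e_i,e_j,e_n)$ for all $i$, we obtain
\begin{equation}
\label{eq:r}
 r^c_j(X)\,r^b_n(q^jX)=\sum_kc_k[j,n]\;r^{b_k}_{j+n}(X)\,.
\end{equation}

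Let $\phi(j)$ be the highest exponent of $r^b_j$. For $n=-j$, the right hand side lies in a fixed finite-dimensional space, so its exponents are bounded. Highest exponents add in a product, and so do lowest exponents. Hence all exponents of $r^c_j$ are $-\phi(-j)+O(1)$. The case $c=b$ gives $\phi(j)=-\phi(-j)+O(1)$. So, for every $c\in P_0$, all exponents of $r^c_j$ are $\phi(j)+O(1)$.

Using this for the $b_k$ in Eq.~\eqref{eq:r} with $c=b$, we see that $\phi(j)+\phi(n)-\phi(j+n)$ is bounded. Then $\lim_{m\to\infty}2^{-m}\phi(2^mj)$ exists, is additive in $j$, and differs from $\phi(j)$ by a bounded amount. Thus $\phi(j)=\kappa j+O(1)$ for some $\kappa\in\bbR$.
\end{proof}

\begin{Lemma}
\label{th:integer}
The number $\kappa$ is an integer.
\end{Lemma}

\begin{proof}
Let $I_j$ be the set of exponents of $r^b_j$, and let $k_j:=\lfloor\kappa j\rfloor$. By Lemma~\ref{th:kappa}, there are only finitely many possibilities for the nonempty set $I_j-k_j$. Let $d$ be the largest cardinality of an $I_j$, and consider the Hankel matrix
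\[
 H(Y):=\bigl(l^b_{i+i'}(Y)\bigr)_{0\leq i,i'<d}\,.
\]
For fixed $j$, we have $b[i,j]=\sum_{m\in I_j}\beta_mq^{mi}$ with all $\beta_m\neq0$. So $H(q^j)=G\operatorname{diag}(\beta_m)\,G^{T}$, where $G=(q^{mi})$ is a $d\times|I_j|$ Vandermonde matrix. Hence $H(q^j)$ is invertible exactly when $|I_j|=d$. This holds for one $j$, and therefore for all large $j$.

For such $j$, write
\[
 \chi_j(Z):=\prod_{m\in I_j}(Z-q^m)=Z^d+\sum_{n=1}^dg_{n,j}Z^{d-n}\,.
\]
The coefficients solve the linear system $b[i+d,j]+\sum_ng_{n,j}\,b[i+d-n,j]=0$, $0\leq i<d$, whose matrix is $H(q^j)$. By Cramer's rule there are rational functions $g_n(Y)$ with $g_{n,j}=g_n(q^j)$ for all large $j$. Moreover, $g_n(q^j)\,q^{-nk_j}$ depends only on $I_j-k_j$, so it takes finitely many values.

Suppose that $g_n\neq0$. Then $g_n(qY)/g_n(Y)$ takes finitely many values at the points $q^j$ with $j$ large, so it is constant. The zeros and poles of $g_n$ in $\bbC^\times$ thus form a finite set which is stable under multiplication by $q$. This set is empty, and $g_n$ is a multiple of some $Y^m$. It follows that $mj-nk_j$ is bounded, so $n\kappa=m\in\bbZ$.

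Let $\zeta:=\exp(2\pi\I\kappa)$. We have shown that $\zeta^n=1$ whenever $g_n\neq0$, so $\chi_j(\zeta Z)=\zeta^d\chi_j(Z)$. Therefore multiplication by $\zeta$ permutes the roots of $\chi_j$. This makes $\zeta$ both a root of unity and a power of $q$, whence $\zeta=1$.
\end{proof}

\begin{Proposition}
\label{th:Pstandard}
The bimodule $P$ is isomorphic to $\bDelta_{U,v}$, where $v=VU^{-\kappa}$.
\end{Proposition}

\begin{proof}
Let $c\in P_0$. By Lemmas~\ref{th:kappa} and~\ref{th:integer} there is an integer $C$ with
\[
 q^{-\kappa ij}c[i,j]=\sum_{|s|\leq C}\alpha_s(j)\,q^{si}\,.
\]
For each $i$, the left hand side is a Laurent polynomial in $q^j$. Taking $i=0,\dots,2C$ and inverting a Vandermonde matrix, we see that the same is true of each $\alpha_s(j)$. So
\[
 c[i,j]=q^{\kappa ij}f(q^i,q^j)\,,\qquad f\in\bbC[X^{\pm1},Y^{\pm1}]\,.
\]
The $f$ which occur form a nonzero ideal. Since $P_0$ is stable under translations, this ideal is stable under $X\mapsto qX$ and under $Y\mapsto qY$. It therefore contains a monomial, so every $f$ occurs.

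Let $m\in P_0$ correspond to $f=1$, and put $e_n':=e_0v^{-n}=q^{\kappa n(n-1)/2}e_n$. Then $m(e_i',e_j')=e_{i+j}'$. Hence $m(xv,y)=m(x,yv)=m(x,y)v$ and $m(xU,yU)=m(x,y)U$, so $a\otimes a'\mapsto(a\otimes a')m$ defines a bimodule map $\bDelta_{U,v}\to P$. It sends the basis vector $U^{n_1}v^{-s}\otimes U^{n_2}$ to
\[
 (e_i',e_j')\longmapsto q^{n_1i+n_2j}\,e_{i+j+s}'\,.
\]
For $s=0$ these maps form a basis of $P_0$. Since $P_0v^{-s}=P_0z^s$, Eq.~\eqref{eq:graded} shows that all of them together form a basis of $P$.
\end{proof}

\subsection{The coproduct}
\label{sec:coproduct}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{th:counit} and~\ref{th:Pstandard}, after transport by an automorphism we have $\beps=E$ and a surjective bimodule map
\[
 \pi:\bDelta\to\bDelta_0:=\bDelta_{U,V}\,.
\]
We must show that its kernel $B$ is zero. We write $U_1$ and $U_2$ for the left actions of $U$ through the first and the second tensor factor.

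The cokernel of $U_1-1$ on $\bDelta$ is $E\odot A\cong A$, and its cokernel on $\bDelta_0$ is also $A$. As $A$ is a simple bimodule, $\pi$ induces an isomorphism between them, so $B\subset(U_1-1)\bDelta$. Since $U_1-1$ is injective on $\bDelta_0$, it follows that $B=(U_1-1)B$. Therefore $U_1-1$ is also surjective on $B\odot A$.

The map $\pi$ induces natural surjections $M\odot N\to M\otimes_{U,V}N$. With (H1) we get a surjection of left $A\otimes A\otimes A$-modules
\[
 \bDelta\odot A\cong A\odot\bDelta\longrightarrow A\otimes_{U,V}\bDelta=\bigoplus_{n\in\bbZ}U^n\otimes\bDelta\,.
\]
The target is free over $\bbC[U_1^{\pm1}]$, so none of its nonzero elements is divisible by all powers of $U_1-1$. The image of $B\odot A$ is thus zero, and by right exactness we obtain a surjection
\begin{equation}
\label{eq:theta}
 \bDelta_0\odot A\longrightarrow A\otimes_{U,V}\bDelta\,.
\end{equation}

We now take the cokernel of $U_1U_2-1$ on both sides. These cokernels are left modules over the domain $A':=\bbC[U^{\pm1}]\otimes A$, acting through the second and third factors. On the right, $d\mapsto1\otimes d$ identifies $\bDelta$ with the cokernel. On the left, $\bDelta_0$ is a free right module with basis $\{1\otimes U^n\}$, and
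\[
 U_1U_2\,(1\otimes U^n)a=(1\otimes U^n)\,Ua\,.
\]
So the cokernel on $\bDelta_0$ is $\bbC[U_2^{\pm1}]\otimes E$, and the cokernel on $\bDelta_0\odot A$ is $\bbC[U_2^{\pm1}]\otimes(E\odot A)\cong A'$.

Hence Eq.~\eqref{eq:theta} gives a surjection $A'\to\bDelta$ of left $A'$-modules. But $\bDelta_0$ is free of rank one over $A'$. The composite $A'\to\bDelta\to\bDelta_0$ is nonzero, so it is injective, because $A'$ is a domain. Therefore $\pi$ is injective.
\end{proof}

\section{The antipode}
\label{sec:antipode}

\subsection{Weak and strict antipodes}

For a structure $(\bDelta,\beps)$, let $\mathcal H$ be the right $A\otimes A$-module of right $A$-linear maps $\bDelta\to\beps$.

\begin{Definition}[\cite{twz,btw}]
A left $A\otimes A$-module $\bS$ is a \textbf{preantipode} if its linear dual is isomorphic to $\mathcal H$. It is a \textbf{weak preantipode} if it has a non-degenerate pairing with $\mathcal H$ such that $\langle\zeta a,s\rangle=\langle\zeta,as\rangle$ for $a\in A\otimes A$. A (weak) preantipode which is free of rank one over $A\otimes1$ is a \textbf{(weak) hopfish antipode}.
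\end{Definition}

Theorem~1 and Proposition~2 of \cite{btw} state that, for $|q|=1$, the structure $(\bDelta_{U,V},\beps_U)$ has a weak hopfish antipode but no hopfish antipode. We can now extend both statements to all structures.

\begin{Theorem}
Every sesquiunital sesquialgebra structure on $A$ has a weak hopfish antipode. None has a preantipode, so no choice of coproduct makes $A$ a hopfish algebra in the strict sense.
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:main} we may assume that the structure is $(\bDelta_{U,V},E)$. We repeat the construction of \cite{btw} in a form which does not need $|q|=1$. Let $\bS:=\bDelta/\bDelta(U-1)$. Since $\bDelta=\bigoplus_n(A\otimes1)U^n$, the module $\bS$ is free of rank one over $A\otimes1$. Let $\langle\zeta,[d]\rangle$ be the coefficient of $e_0$ in $\zeta(d)$. This is well defined and compatible with the actions of $A\otimes A$. A map $\zeta\in\mathcal H$ is given by an arbitrary family of values $\zeta(U^n\otimes1)\in E$, and $\langle\zeta,[U^nV^l\otimes1]\rangle$ is the coefficient of $e_l$ in $\zeta(U^n\otimes1)$. So the pairing is non-degenerate.

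If $\mathcal H$ were the dual of a module $\bS'$, we would have isomorphisms of vector spaces
\[
 E\cong\Hom_A(E\odot A,E)\cong\Hom_{A\otimes A}(E\otimes A,\mathcal H)\cong\bigl((E\otimes A)\otimes_{A\otimes A}\bS'\bigr)^*\,,
\]
where $\Hom(X,Y)$ denotes maps from $X$ to $Y$. But a dual space never has countably infinite dimension.
\end{proof}

\subsection{The $C^*$-completion}

In this subsection $\otimes$ is the minimal tensor product of $C^*$-algebras or the exterior tensor product of Hilbert modules \cite{lance}. A correspondence from $\mathcal B$ to $\mathcal C$ is a right Hilbert $\mathcal C$-module with a unital $*$-representation of $\mathcal B$ by adjointable operators. The inner products on a coproduct and counit can be placed on either side, so there are two ways to read (H2).

\begin{Proposition}
Let $\cA$ be a simple, unital, infinite-dimensional $C^*$-algebra, for example an irrational rotation $C^*$-algebra.
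\begin{enumerate}
\item There are no correspondences $\bDelta$ from $\cA\otimes\cA$ to $\cA$ and $\beps$ from $\bbC$ to $\cA$ with $(\beps\otimes\cA)\otimes_{\cA\otimes\cA}\bDelta\cong\cA$.
\item There are no correspondences $\bDelta$ from $\cA$ to $\cA\otimes\cA$ and $\beps$ from $\cA$ to $\bbC$ with $\bDelta\otimes_{\cA\otimes\cA}(\beps\otimes\cA)\cong\cA$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In the first case, the algebra $\mathcal K(\beps)$ of compact operators acts non-degenerately on the correspondence $\cA$ by bimodule maps, that is, by scalars. It is Morita equivalent to $\cA$, hence simple, so it equals $\bbC$. Then $\cA$ is the algebra of compact operators on a Hilbert space, which is impossible.

In the second case, each $d\in\bDelta$ gives an adjointable map $T_d:\beps\otimes\cA\to\cA$, $\xi\mapsto d\otimes\xi$. It is compact because $\cA$ is unital, and $T_d^*T_d$ is the action of $\langle d,d\rangle$. So the ideal of those elements of $\cA\otimes\cA$ which act compactly on $\beps\otimes\cA$ is nonzero. The minimal tensor product of simple $C^*$-algebras is simple \cite{takesaki}, so the identity is compact. Then $\mathcal K(\beps)\otimes\cA$ is unital, and $\beps$ is a nonzero finite-dimensional representation of $\cA$. This is again impossible.
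\end{proof}

\section{The tensor product of modules}
\label{sec:tensor}

\subsection{Uniqueness of the tensor category}

The axioms (H1) and (H2) contain no coherence conditions. By Theorem~\ref{th:main}, the isomorphisms in them can nevertheless be chosen coherently, and this choice is essentially unique.

\begin{Theorem}
Up to monoidal equivalence, $\otimes_{U,V}$ is the only $\bbC$-linear monoidal structure on the category of $A$-modules which preserves colimits in each variable. The equivalence can be induced by an automorphism of $A$. The only braiding is the flip.
\end{Theorem}

\begin{proof}
By the Eilenberg--Watts theorem, such a tensor product is the product $\odot$ of a structure, with $\bDelta$ the product of $A$ with itself \cite{hai,hovey}. By Theorem~\ref{th:main} we may assume that it is $\otimes_{U,V}$ as a bifunctor.

A natural endomorphism of the $n$-fold product is an endomorphism of the bimodule $A\otimes_{U,V}\dots\otimes_{U,V}A$. This bimodule has the basis $(U^{m_1}\otimes\dots\otimes U^{m_n})V^l$. On it the operators $\xi\mapsto V_i\,\xi V^{-1}$ and $\xi\mapsto U_1\cdots U_n\,\xi U^{-1}$ have the eigenvalues $q^{-m_i}$ and $q^l$, where subscripts indicate the left actions. Their common fixed vectors are the multiples of the generator $1\otimes\dots\otimes1$, so every endomorphism is a scalar.

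The associator is therefore a nonzero multiple $\mu$ of the usual one, and the pentagon identity gives $\mu^2=\mu^3$, so $\mu=1$. The product and the associator determine the unit constraints up to isomorphism. In the same way a braiding is a nonzero multiple $\mu$ of the flip, and the hexagon identity gives $\mu=\mu^2$.
\end{proof}

\subsection{Decomposition into simple modules}

We can now multiply the simple modules of \cite{btw} with respect to an arbitrary coproduct. Let $(u,v)$ be a frame for it, and fix a logarithm of $q$ to define rational powers.

If a primitive monomial $w$ is diagonalizable on a module, then the module is a direct sum of simple modules $A/(w-c)A$. To see this, complete $w$ to a frame, whose second member maps the eigenspace of $c$ bijectively to that of $q^{-1}c$. Such a module is thus determined by the multiplicities of the eigenvalues of $w$.

For $a\in\bbC^\times$ and $\mu=r/p\in\bbQ$ in lowest terms, with $p>0$, let $T_\mu(a)$ have the basis $\{\xi_x\mid x\in\frac1p\bbZ\}$ and the action
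\[
 \xi_xv=\xi_{x+1}\,,\qquad \xi_xu=aq^{-x}\xi_{x+\mu}\,.
\]
The monomial $w=u^pv^{-r}$ acts on $\xi_x$ by $a^pq^{-px-r(p-1)/2}$. Together with $T_\infty(a):=A/(v-a)A$, these are all the simple modules generated by an eigenvector of a primitive monomial.

For the usual tensor product of $q$-difference modules, the following decomposition is essentially contained in \cite{pr}. Theorem~\ref{th:main} adds that no other rule is possible.

\begin{Corollary}
\label{th:fusion}
Let $\odot$ be the product of any structure on $A$, with frame $(u,v)$. Write $\mu_1=r_1/p_1$, $\mu_2=r_2/p_2$, and $\mu_1+\mu_2=r/p$ in lowest terms, and put $g:=\gcd(p_1,p_2)$, $\ell:=\lcm(p_1,p_2)$, $h:=\ell/p$. Then
\[
 T_{\mu_1}(a_1)\odot T_{\mu_2}(a_2)\cong\frac gh\bigoplus_{s,t=0}^{h-1}T_{\mu_1+\mu_2}\bigl(a_1a_2\exp(2\pi\I s/\ell)\,q^{t/\ell}\bigr)\,,
\]
where $g/h$ is a multiplicity. Moreover, $T_\infty(a)\odot T_{\mu_1}(a_1)\cong p_1T_\infty(a)$. The product $T_\infty(a)\odot T_\infty(a')$ is $T_\infty(a)$ if $a/a'\in q^\bbZ$, and zero otherwise.
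\end{Corollary}

\begin{proof}
The first product has the basis $\xi_{x_1}\otimes\xi_{x_2}$, with $(x_1,x_2)$ taken modulo $\bbZ(1,-1)$. Each value $x=x_1+x_2\in\frac1\ell\bbZ$ is attained by $g$ basis vectors. On their span, $w=u^pv^{-r}$ acts as $(a_1a_2)^pq^{-px-r(p-1)/2}$ times the translation by $p\mu_2(-1,1)$.

The $n$-th power of this translation is trivial if and only if $np\mu_2\in\bbZ$. Since $p\mu_1+p\mu_2=r$, this is equivalent to $np\mu_1\in\bbZ$, and hence to $\ell\mid np$. So the translation has order $h$, and each $h$-th root of unity is an eigenvalue of it with multiplicity $g/h$. Thus $w$ has the same eigenvalues and multiplicities on both sides. The remaining formulas follow in the same way from the eigenvalues of $v$.
\end{proof}

\begin{Remark}
In \cite[Theorem~2]{btw} the first product is stated to be a sum of $g$ copies of one module. For $h>1$ this omits the roots of unity in Corollary~\ref{th:fusion}. For example, $T_{1/2}(1)\odot T_{-1/2}(1)$ is the sum of four pairwise non-isomorphic simple modules, so it is not twice any module.
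\end{Remark}

\begin{Remark}
Suppose that $|q|=1$ and that the counit is a $*$-module for some inner product. Then $u$ is unitary, being a multiple of a unitary with a nonzero fixed vector. By Proposition~\ref{th:iso} we may rescale $v$ to be unitary as well. The structure is then obtained from that of \cite{btw} by a $*$-automorphism.
\end{Remark}

\begin{Remark}
We have not treated the smooth completion of $A$, or noncommutative tori of higher dimension. In the latter case uniqueness is not to be expected: modules over $A\otimes A^{\mathrm{op}}$ can be multiplied both with a commutative product of the kind considered here and as bimodules over $A$.
\end{Remark}

\end{document}
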